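\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fqq}{\mathbb{F}_{q^2}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Diff}{Diff}

\title{On arbitrary subfields of the second generalized GK function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the second generalized GK function field, which is maximal over the field with $q^{2n}$ elements for odd $n$. Beelen and Montanucci studied its Galois subfields. In this paper we remove the Galois hypothesis above a genus bound that does not depend on $n$. For $q\ge4$ we show that a subfield $F$ of genus at least $51q^4$, with $K_n/F$ separable, is a Galois subfield of $K_n$ or, if $3$ divides $n$, of the GK function field $K_3\subseteq K_n$. For $q\ge 211$ and $n>3$ divisible by $3$, this gives the exact value of the largest genus of a non-Galois subfield. For $q=2,3$ no bound independent of $n$ exists.
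\end{abstract}

\noindent
AMS: 11G20, 14H05, 14H37

\section{Introduction}

A function field of genus $g$ over $\mathbb F_{Q^2}$ is maximal if it has $Q^2+1+2gQ$ rational places, the largest number allowed by the Hasse--Weil bound. By a theorem of Serre \cite{Lach}, maximality passes to every subfield with the same constant field. Each maximal function field therefore contributes the genera of all its subfields to the genus spectrum. In practice one computes with the Galois subfields, that is, the fixed fields of groups of automorphisms. For the Hermitian function field this was done in \cite{GSX} and many later papers, and for the function field of Giulietti and Korchm\'aros \cite{GK} (the GK function field) in \cite{FG}. The Galois subfields of the first generalization of the GK function field were characterized in \cite{ABB}.

A second generalization $K_n$, maximal over $\mathbb F_{q^{2n}}$ for odd $n$ and of genus about $q^{n+2}/2$, was found by Beelen and Montanucci \cite{BM}. In \cite{BM2} they expressed the genus of a Galois subfield of $K_n$ in terms of the induced action on the Hermitian function field. They obtained the complete list of these genera if $\gcd(q+1,n)=1$ and $q$ is even or $q\equiv1\pmod 4$. The automorphism groups of two families of Galois subfields were later determined in \cite{BDMZ}. These results leave open how many subfields of $K_n$ are missed by considering Galois subfields only.

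The closest work on this type of question is by Ma and Wang \cite{MW}. They show that for $q>2$ a separable cover of degree at most $q/3$ by the Hermitian curve over $\fqq$ is Galois, and they describe the separable covers between certain Galois quotients of the GK curve. They also classify the maximal curves over $\mathbb F_{Q^2}$ of genus above roughly $Q^{5/3}/2$. For $Q=q^n$ and $n\ge5$ this exceeds the genus of $K_n$ itself.

We determine all subfields of $K_n$ of genus at least $51q^4$, for every $q\ge4$ and every odd $n\ge3$, with no congruence or coprimality condition. Up to inseparability they are the Galois subfields of $K_n$ together with, if $3\mid n$, those of $K_3$; see Theorem \ref{main}. For $q\ge211$ we deduce the optimal bound, uniform in $n$, above which every subfield is Galois. It is close to $q^5/4$; see Corollary \ref{sharp}. For $4\le q<211$ we determine this bound only up to a factor of about two. We do not claim that the bound $51q^4$ is optimal.

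The main step extends a correspondence of small degree from the curve to a surface. The idea of extending maps of small degree to an ambient surface goes back to Serrano \cite{Se}. We use none of his results, and construct the extension with an interpolation determinant in the style of \cite{BP}.

\section{The function field $K_n$ and its subfields}\label{sec:setup}

Let $q$ be a power of a prime $p$, let $n\ge3$ be odd and let $\K$ be the algebraic closure of $\mathbb F_q$. Put $m=(q^n+1)/(q+1)$ and $k=q^3-q$, and note that $m\equiv1\pmod{q^2-q}$. The Hermitian function field $H=\K(x,y)$ and the field $K_n=H(z)$ are given by
$$y^{q+1}=x^{q+1}-1,\qquad z^m=u:=y\,\frac{x^{q^2}-x}{x^{q+1}-1}.$$
Subfields are assumed to contain $\K$ properly. Embeddings are $\K$-embeddings into a fixed algebraic closure of $K_n$. If $3\mid n$, we identify $K_3$ with $H(z^{m/(q^2-q+1)})$. For an automorphism $\sigma\neq1$ we write $i(\sigma)$ for its contribution to the degree of the different.

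Let $O$ be the set of the $q^3+1$ places of $H$ that are $\fqq$-rational. It consists of the set $O_1$ of the $q+1$ poles of $x$ and of a set $O_2$ of $k$ further places. We need the following facts from \cite{BM}, \cite{GK} and \cite[Lemma 2.2, Theorem 2.7]{MZ}.

\begin{itemize}
\item[(F1)] The function $u$ has simple zeros at $O_2$, poles of order $q^2-q$ at $O_1$, and no other zeros or poles. So $K_n/H$ is cyclic, with group $C_m$, totally ramified at $O$ and unramified elsewhere. We also write $O_1,O_2$ for the corresponding sets of places of $K_n$. We have $2g(K_n)-2=(q^2-1)(q^n+1)-(q^3+1)$.
\item[(F2)] The group $\Aut(H)\cong{\rm PGU}(3,q)$ acts $2$-transitively on $O$. A nontrivial element $\sigma$ fixes at most $q+1$ places, and $i(\sigma)\le q+2$. An elation fixes just one place, which lies in $O$, and has $i(\sigma)=q+2$. An involution is an elation if $q$ is even. If $q$ is odd, it fixes exactly $q+1$ places, all in $O$.
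\item[(F3)] Every element of the stabilizer $M_\ell$ of $O_1$ in $\Aut(H)$ extends to $K_n$. These extensions form a group $A$, which acts linearly on $x,y$ and by scalars on $z$. For $n\ge5$ we have $A=\Aut(K_n)$. The group $\Aut(K_3)$ preserves $H$ and induces all of $\Aut(H)$.
\item[(F4)] The extensions $K_n/\K(z)$ and $H/\K(u)$ are Galois of degree $k$, with group $S_\ell\cong{\rm SL}(2,q)$, and ramify only at $O_1$. The elements of order $p$ of $S_\ell$ are elations.
\end{itemize}

If a $p$-element $\sigma$ of $\Aut(K_n)$ induces an elation of $H$, then
\begin{equation}\label{eq:i}
i(\sigma)=q^n+2\quad\text{on }K_n.
\end{equation}
Indeed, take a local parameter $\pi$ in the completion at the fixed place such that $\pi^m$ is a local parameter of $H$. Then $\sigma\pi/\pi-1$ and $(\sigma\pi/\pi)^m-1$ both have valuation $m(q+1)$.

Our main result is the following.

\begin{theorem}\label{main}
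Let $q\ge4$, let $n\ge3$ be odd, and let $F$ be a subfield of $K_n$ of genus at least two such that $K_n/F$ is separable of degree $d$.
\begin{enumerate}
\item If $d\le m/(q^2-q)$, or if $g(F)\ge g(K_3)=(q^5-2q^3+q^2)/2$, then $F=K_n^L$ for a subgroup $L$ of $A$.
\item If $d\le m/(100q)$, or if $g(F)\ge51q^4$, then either $F=K_n^L$ for a subgroup $L$ of $A$, or $3\mid n$ and $F=K_3^L$ for a subgroup $L$ of $\Aut(K_3)$.
\end{enumerate}
\end{theorem}

It suffices to prove the statements about $d$. By the Riemann--Hurwitz formula,
$$d\,(2g(F)-2)<m(q+1)(q^2-1).$$
If $g(F)\ge g(K_3)$, this gives $d<m(q^2-1)/((q^2-q+1)(q^2-2))\le m/(q^2-q)$. If $g(F)\ge51q^4$ and $q>100$, it gives $d<m/(100q)$. For $q\le100$ we have $51q^4>g(K_3)$, and the first part applies.

In Sections \ref{sec:small}--\ref{sec:herm}, $F$ is as in the theorem, and we write
$$S=\Gal(K_n/F(z))\le S_\ell,\qquad s=|S|,\qquad a=[F(z):F]=d/s.$$
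The proof distinguishes the cases $ka\le q^n+1$ and $ka>q^n+1$.

\section{Some preliminary results on heights and differents}

Let $E$ be a function field in one variable over an infinite ground field, which need not be perfect or algebraically closed in $E$. All degrees are taken over the ground field. The degree of a function is the degree of its pole divisor. The height of a nonzero vector is
$$h_E(f_1,\dots,f_r)=-\sum_P\deg(P)\min_i v_P(f_i).$$
The height and the valuations of a polynomial are those of its coefficient vector. By Gauss' lemma they are additive on products. In particular, the minimal polynomial of $\gamma$ over $E$ has height equal to the degree of $\gamma$ in $E(\gamma)$.

For a finite separable extension $E'/E$ put $\delta(E'/E)=\deg\Diff(E'/E)/[E':E]$. This number does not decrease when $E'$ is enlarged. Recall also that $\Diff(E'E''/E'')$ is at most the conorm of $\Diff(E'/E)$. The next lemma is a form of Castelnuovo's inequality.

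\begin{lemma}\label{diff}
Let $E'=E(\gamma)$ be separable of degree $b$ over $E$. Then $\deg\Diff(E'/E)\le2(b-1)\deg\gamma$. The unramified places of $E'$ above $\kappa$ given rational places of $E$ have total degree at least $b\kappa-4b\deg\gamma$.
\end{lemma}
\begin{proof}
At a given place, scale the minimal polynomial of $\gamma$ to be primitive, and apply a constant M\"obius substitution that makes its leading coefficient a unit. The local discriminant then divides the discriminant of this polynomial, which is an invariant of degree $2b-2$ in the coefficients. Summing over all places gives the first claim. The second follows, since a ramified place of index $e$ has different exponent at least $\max(1,e-1)\ge e/2$.
\end{proof}

A subspace $W\subseteq (K_n)^r$ defines a subbundle $\cW$ of the trivial bundle on the curve of $K_n$. Its height is $h(W)=-\deg\cW\ge0$. For a line this is the height of a generator, and $h(W^\perp)=h(W)$.

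\begin{lemma}\label{subspace}
If $\sigma\in S_\ell$ has order $p$ and $\sigma W\ne W$, then $h(W+\sigma W)\le2h(W)-(q^n+2)$.
\end{lemma}
\begin{proof}
Let $\cW'$ be the bundle of $W+\sigma W$. Its subsheaf $\cW+\sigma\cW$ has degree $-2h(W)+h(W\cap\sigma W)\ge-2h(W)$. At the fixed place of $\sigma$, with local parameter $\pi$, this subsheaf lies in $\cW+\pi^{q^n+2}\cW'$ by \eqref{eq:i}. So it has colength at least $q^n+2$ in $\cW'$.
\end{proof}

\begin{lemma}\label{interp}
Let $S\le S_\ell$, $B=H^S$, $X=B(z)$ and $\kappa=k/|S|$. Let $C/X$ be separable of degree $b$, and let $(f_1,\dots,f_{2b})$ be a nonzero vector over $C$ of height $h$. Then there are polynomials $P_i\in B[T]$ of degree at most $2h/(b\kappa)$, not all zero, with $\sum_iP_i(z)f_i=0$.
\end{lemma}
\begin{proof}
Suppose that the $2bN$ elements $f_iz^j$ with $0\le j<N$ are linearly independent over $B$. It is enough to show that $N\le2h/(b\kappa)$. There are $B$-embeddings $\tau_1,\dots,\tau_{2bN}$ of $C$ into a Galois closure $C^*$ with $\Delta=\det(\tau_l(f_iz^j))\ne0$. As $\zeta_l=\tau_lz/z$ is constant,
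$$\Delta=z^{2b\binom N2}\Delta',\qquad\Delta'=\det(\zeta_l^j\,\tau_lf_i).$$
At every place $w$ of $C^*$ we have $w(\Delta')\ge c_w:=\sum_l\min_iw(\tau_lf_i)$.

Now let $w$ lie above a zero $P$ of $u$ in $B$. The zero is simple, so $\cO_P[z]$ is a discrete valuation ring. Its integral closure in $C$ has a basis $e_1,\dots,e_b$, and hence has the $\cO_P$-basis $e_iz^j$, $0\le j<m$. Choose $\lambda\in C$ with $\min_iv(\lambda f_i)=0$ at all places $v$ above $P$. By the Cauchy--Binet formula, $\Delta\prod_l\tau_l\lambda$ is an $\cO_P$-linear combination of determinants $\det(\tau_l(e_iz^j))$, each formed with $2bN$ distinct pairs $(i,j)$. For such a set of pairs $\sum j\ge b\binom{2N}2$. Therefore
$$w(\Delta')\ge c_w+\Big(b\tbinom{2N}2-2b\tbinom N2\Big)w(z)=c_w+bN^2w(z).$$
Sum over all $w$ and divide by $[C^*:C]$. Since $z$ has degree $b\kappa$ in $C$, we obtain $0\ge-2bNh+b^2N^2\kappa$.
\end{proof}

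\section{The case $ka\le q^n+1$: the minimal polynomial of $z$}\label{sec:small}

\begin{lemma}\label{minpol}
If $ka\le q^n+1$, then the minimal polynomial $\Phi$ of $z$ over $F$ has its coefficients in $\K(z)$.
\end{lemma}
\begin{proof}
Let $f_1=1,f_2,\dots,f_r$ be a basis of the $\K$-span of the coefficients, and write $\Phi=\sum f_i\alpha_i(T)$ with $\alpha_i\in\K[T]$. The $\alpha_i$ have maximal degree $a$. They are coprime, because $\Phi$ is irreducible and $z\notin\K$. Let $W_1\subseteq (K_n)^r$ be the line spanned by $(f_1,\dots,f_r)$, and let $W_0$ be the sum of its conjugates under $S_\ell$. Then $h(W_1)=d\cdot k/s=ka$.

We claim that $h(W_0)=ka$ as well. By Galois descent, $W_0^\perp$ is spanned by vectors $(\lambda_i(z))$ with $\lambda_i\in\K[T]$. For such a vector, $\sum f_i\lambda_i(T)=\Phi\Phi_1$ with $\Phi_1\in F[T]$. At each place of $F$ the left side has valuation at least that of $\Phi$. By Gauss' lemma the coefficients of $\Phi_1$ have no poles, so $\Phi_1\in\K[T]$ and $\lambda_i=\Phi_1\alpha_i$. Thus $W_0^\perp$ is the line spanned by $(\alpha_i(z))$, which has height $ka$.

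Start with $W=W_1$, and replace $W$ by $W+\sigma W$ as long as some $\sigma\in S_\ell$ of order $p$ moves $W$. Since $h(W_1)\le q^n+1$, Lemma \ref{subspace} shows that each step lowers the height. The elements of order $p$ generate $S_\ell$, so the process ends at $W_0$. As $h(W_0)=h(W_1)$, no step was taken. Hence $W_1$ is stable under $S_\ell$, and since $f_1=1$, all $f_i$ are fixed.
\end{proof}

\begin{lemma}\label{descent}
Let $q\ge4$. Let $\iota$ be an embedding of $K_n$ that fixes a nonconstant $f_0\in\K(z)$ and an element $f\in K_n\setminus\K(z)$. Put $z'=\iota z$ and $E=\K(z,z')$. Suppose that $E$ is separable over $\K(z)$ and over $\K(z')$, and that $b=[E:\K(z)]$ satisfies $kb\le q^n+1$. Then $\iota\in A$.
\end{lemma}
\begin{proof}
Since $f_0(z)=f_0(z')$, also $[E:\K(z')]=b$, and $z$ and $z'$ have the same order at any common pole. Put $M=K_nE$ and $M'=\iota(K_n)E$.

Write $K_n\cap E=K_n^G$ with $G\le S_\ell$. By Lemma \ref{diff},
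$$\frac1k\sum_{\sigma\in S_\ell\setminus G}i(\sigma)=\delta(K_n^G/\K(z))\le\delta(E/\K(z))<2b\le\frac{2(q^n+1)}k.$$
By \eqref{eq:i}, at most one element of order $p$ lies outside $G$. So $G$ contains two Sylow $p$-subgroups, and $G=S_\ell$. Thus $M/E$ has group ${\rm SL}(2,q)$, and by symmetry so has $M'/E$. The field $M\cap M'$ is Galois over $E$ and contains $f\notin E$. As $q\ge4$, the proper normal subgroups of ${\rm SL}(2,q)$ are central. Hence the fixed fields of the two centers coincide. With $t=x/y$ and $t'=\iota t$, this says that
$$M_0:=E(t)=E(t').$$

Call a pole of $z$ in $E$ wild or tame according to its ramification in $M_0$, or equivalently in $M$. For a place above the pole of $z$ in $\K(z)$, with index $e$ and different exponent $D$ over it, consider the ratio $(D+1)/e$. It does not decrease in extensions, and tame extensions leave it unchanged. For $K_n$ it equals $1+(q^n+1)/q$, by \eqref{eq:i}. So a tame pole in $E$ has $D\ge e(q^n+1)/q$. By Lemma \ref{diff}, the indices of the tame poles add up to at most
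\begin{equation}\label{eq:tame}
\frac{2b(b-1)q}{q^n+1}<\frac{2b}{q^2-1}<\frac b3.
\end{equation}

The extension $K_n/\K(t)$ is Galois of degree $q^n+1$, with group contained in $A$. The places of $O_1$ are totally ramified in it, and lie above the points of $\Lambda=\{\alpha\mid\alpha^{q+1}=1\}$. The group $A$ acts on $t$ by M\"obius transformations, $3$-transitively on $\Lambda$. Each Sylow $p$-subgroup $U$ of $\Gal(M_0/E)$ has a unique fixed point $\alpha_U\in\Lambda$ on the $t$-line and a unique fixed point $\alpha'_U\in\Lambda$ on the $t'$-line. The maps $U\mapsto\alpha_U$ and $U\mapsto\alpha'_U$ are bijective.

Let $R$ be a zero of $t-\alpha_U$ in $M_0$ above a wild pole. It is fixed by an element of order $p$, which must lie in $U$. So $R$ is a zero of $t'-\alpha'_U$, hence a pole of $z'$, and
$$v_R(t-\alpha_U)=\frac{q^n+1}{q^2-q}\,v_R(1/z)=\frac{q^n+1}{q^2-q}\,v_R(1/z')=v_R(t'-\alpha'_U).$$
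The group $\Gal(M_0/E)$ is transitive on $\Lambda$. So by \eqref{eq:tame} these places account for more than two thirds of the zero divisor of $t-\alpha_U$. Choose $\sigma\in A$ such that the M\"obius transformation $\sigma t$ maps $\alpha_U$ to $\alpha'_U$ for three groups $U$. Then $\sigma t-t'$ has more than $2\deg t$ zeros in $M_0$. Since $\deg t=\deg t'$, we get $\sigma t=t'$. Therefore $\iota\sigma^{-1}$ fixes $\K(\sigma t)=\K(t)$, and lies in $A$.
\end{proof}

\begin{proposition}\label{small}
If $ka\le q^n+1$, then $F=K_n^L$ for a subgroup $L$ of $A$.
\end{proposition}
\begin{proof}
Let $\iota$ be an $F$-embedding of $K_n$. By Lemma \ref{minpol}, $\iota z$ is a root of the separable polynomial $\Phi\in\K(z)[T]$ of degree $a$, and $z$ is a root of $\Phi=\iota\Phi\in\K(\iota z)[T]$. Some coefficient of $\Phi$ is nonconstant, and $F\not\subseteq\K(z)$ because $g(F)>0$. Lemma \ref{descent} gives $\iota\in A$.
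\end{proof}

Since $(q^n+1)/k=m/(q^2-q)$, this proves the first part of Theorem \ref{main}.

\section{The case $ka>q^n+1$: invariance under $C_m$}\label{sec:surface}

In this section and the next we assume that $d\le m/(100q)$ and $ka>q^n+1$. Then
\begin{equation}\label{eq:s}
s<(q-1)/100,\qquad\text{and in particular }q>101.
\end{equation}
Put $B=H^S$, $X=F(z)=B(z)$, $\kappa=k/s$ and $\chi=2g(B)-2$. By (F2) we have $s\chi\ge q^2-s(q+2)\ge0.98q^2$. Hence
\begin{equation}\label{eq:chi}
\frac{d\kappa}m\le\frac\kappa{100q}\le\frac\chi{98}.
\end{equation}
Fix an $F$-embedding $\iota$ of $X$. Put $z'=\iota z$, $C=F(z,z')$ and $b=[C:X]=[C:\iota X]\le d$. The field $C$ is separable over $X$ and over $\iota X$. We first realize $C$ as the function field of a curve on a surface.

\begin{lemma}\label{psi}
There is an irreducible $\Psi\in B[T_1,T_2]$, of degree $b$ in $T_2$ and $b'\le2b$ in $T_1$, such that $\Psi(z,T_2)$ is a nonzero scalar multiple of the minimal polynomial of $z'$ over $X$. Its height $\nu=h_B(\Psi)$ satisfies
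$$\nu\le4b\kappa/m\le\min\{\kappa/(25q),\ \chi/24\}.$$
\end{lemma}
\begin{proof}
The minimal polynomial has height $b\kappa$. Let $f$ lie in the $\K$-span of its coefficients. Lemma \ref{interp}, applied to $(1,f)$ over $X$, gives $f=\hat f(z)$ with $\hat f\in B(T_1)$ of degree at most $2b$. A nonzero rational function of degree less than $m$ has no zero or pole at $z$. As $6b<m$, the map $f\mapsto\hat f$ is well defined and $\K$-linear. The pole divisor of a general $\hat f$ bounds that of every $\hat f$. Clearing denominators, we obtain $\Psi=\sum_l\psi_l(T_1)T_2^l$ with coprime $\psi_l$ of maximal degree $b'\le2b$. It is irreducible because $\Psi(z,T_2)$ is.

Write $\psi_l=\sum_j\psi_{jl}T_1^j$, and let $\lambda=h_X((\psi_{jl}z^j)_{j,l})$. Consider the product of the curve of $X$ with a projective line with coordinate $\zeta$. On it the $\psi_l(\zeta z)$ define a linear system without fixed components and with self-intersection $2b'\lambda$. Its restriction to a curve $\zeta=\zeta_0$ has degree $\lambda$. If $\zeta_0^m=1$, the moving part of this restriction has degree $b\kappa$, since $(\psi_l(\zeta_0z))$ is conjugate to $(\psi_l(z))$. So two general members meet at least $\lambda-b\kappa$ times on each of these $m$ curves. Thus $m(\lambda-b\kappa)\le4b\lambda$, which gives $\lambda\le2b\kappa$. Finally $m\nu\le\lambda+b'\kappa\le4b\kappa$, and we apply \eqref{eq:chi}.
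\end{proof}

Let $\cK=B(t_1,t_2)$, where $t_1$ is transcendental over $B$ and $\Psi(t_1,t_2)=0$. It is separable of degree $b$ over $B(t_1)$. We regard $\cK$ as a function field in one variable in two ways, and write $\deg_1$ for degrees over $B$ and $\deg_2$ for degrees over $\K(t_1)$. Thus
$$\deg_1t_1=b,\qquad\deg_1t_2=b',\qquad\deg_2t_2\le\nu.$$
The point $(z,z')$ is a smooth point of the curve $\Psi=0$ over $B$. It defines a place $\fc$ of $\cK/B$ with residue field $C$, and $\deg_1\fc=mb$.

\begin{lemma}\label{lift}
There is a $\K$-embedding $f\mapsto\tilde f$ of $B$ into the valuation ring of $\fc$ such that $\tilde f$ reduces to $\iota f$.
\end{lemma}
\begin{proof}
The coefficients of $\prod_{\sigma\in S}(T_0+\sigma(x)T_1+\sigma(y)T_2)$ generate $B$, since the linear factors are distinct and each determines an embedding of $H$. Their linear combinations have degree at most $s(q+1)$ in $H$, and so at most $q+1$ in $B$. By the primitive element theorem, two such combinations $x_1,x_2$ generate $B$. Their irreducible relation $G(x_1,x_2)=0$ has degree at most $q+1$ in each variable.

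For $j=1,2$, the vector $(z'^i,\,\iota(x_j)z'^i)_{0\le i<b}$ has height at most $b^2\kappa+bm(q+1)\le2b\kappa d$, because $m(q+1)<ka=\kappa d$. By Lemma \ref{interp}, $\iota x_j=P(z,z')/P^*(z,z')$, where $P,P^*\in B[T_1,T_2]$ have degree at most $4d$ in $T_1$ and less than $b$ in $T_2$. Here $P^*(z,z')\neq0$, because the $z^lz'^i$ with $l<m$, $i<b$ form a basis of $C/B$. Put $\tilde x_j=P(t_1,t_2)/P^*(t_1,t_2)$. Then $\deg_1\tilde x_j\le4db+bb'\le6bd$. The function $G(\tilde x_1,\tilde x_2)$ vanishes at $\fc$, and its degree is at most $12(q+1)bd<mb$. So it is zero, and $x_j\mapsto\tilde x_j$ defines the embedding.
\end{proof}

Let $\tilde B\subset\cK$ be the image of this embedding, and let $\mathcal B$ be the curve of $B$. Choose a smooth projective surface $Z$ with function field $\cK$ on which $t_1$ and the two maps to $\mathcal B$ given by $B$ and $\tilde B$ are morphisms. Let $\fh$, $\ff$, $\tilde\ff$ be the numerical classes of their fibers. These classes are nef. If $R$ is the ramification divisor of the map $Z\to\mathcal B\times\mathbb P^1$ given by $B$ and $t_1$, then
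$$K_Z\equiv\chi\ff-2\fh+R.$$
The numbers $R\cdot\ff$ and $R\cdot\fh$ are the degrees of the different of $\cK/B(t_1)$ over $B$ and over $\K(t_1)$ respectively. Lemma \ref{diff} applies to both.

\begin{lemma}\label{inter}
If $\cK=B(t_1,\gamma)$, then $\deg_1\tilde u\le\frac m{49}\deg_1\gamma$. Moreover $\deg_1\tilde u\le mb/24$ and $\fh\cdot\tilde\ff\ge23b/24$.
\end{lemma}
\begin{proof}
Let $v$ be a separating element of $B$. Then $d\tilde v\ne0$, because $\iota v$ is not a $p$-th power in $C$. Since $dv,dt_1$ form a basis of the differentials of $\cK$, one of $d\tilde v\wedge dv$ and $d\tilde v\wedge dt_1$ is nonzero. So $Z$ maps separably onto $\mathcal B\times\mathcal B$ or $\mathcal B\times\mathbb P^1$, and one of the classes $K_Z-\chi\tilde\ff-\chi\ff$ and $K_Z-\chi\tilde\ff+2\fh$ is effective. Intersecting with $\ff$ gives in both cases
$$\chi\,\tilde\ff\cdot\ff\le R\cdot\ff\le2b\deg_1\gamma.$$
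As $\deg_1\tilde u=\kappa\,\tilde\ff\cdot\ff$, the first claim follows from \eqref{eq:chi}. The second is the case $\gamma=t_2$. The curve $\fc$ on $Z$ is a component of the pullback of the curve $T^m=u$, whose class is $m\fh+\kappa\ff$. Hence $mb=[C:\iota B]=\fc\cdot\tilde\ff\le m\,\fh\cdot\tilde\ff+\deg_1\tilde u$, which gives the last claim.
\end{proof}

For a power $r\ge1$ of $p$, put $\cK_r=B(t_1^r,t_2^r)$. This field is separable of degree $b$ over $B(t_1^r)$, and $\cK=\cK_r(t_1)$ has degree $r$ over it. Let $\partial_r$ be the $B$-derivation of $\cK_r$ with $\partial_r(t_1^r)=t_1^r$. Its kernel is $\cK_{pr}$, and $\partial_r(f^r)=(\partial_1f)^r$ for $f\in\cK$. For functions in $\cK_r$, the degree over $\K(t_1^r)$ equals $\deg_2$. By Lemma \ref{diff}, the different of $\cK_r/B(t_1^r)$ over $\K(t_1^r)$ has degree at most $2(b-1)r\nu$.

\begin{lemma}\label{flat}
If $r\le4$, then $\tilde B\subseteq\cK_{pr}$.
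\end{lemma}
\begin{proof}
By induction we may assume that $\tilde B\subseteq\cK_r$. Form $Z,R,\fh,\ff,\tilde\ff$ with $\cK_r$ and $t_1^r$ in place of $\cK$ and $t_1$. The number $\fh\cdot\tilde\ff=[\cK_r:\tilde B(t_1^r)]=[\cK:\tilde B(t_1)]$ does not change. If $\partial_r\tilde B\neq0$, the map to $\mathcal B\times\mathcal B$ is dominant and separable, so $K_Z-\chi\tilde\ff-\chi\ff$ is effective. Intersecting with $\fh$ gives $23b\chi/24\le R\cdot\fh\le2br\nu\le b\chi/3$, a contradiction.
\end{proof}

Put $\eta=t_1^m/u$ and $\tilde\eta=t_2^m/\tilde u$. Both functions take the value $1$ at $\fc$.

\begin{lemma}\label{eta}
There is an integer $c$ with $\tilde\eta=\eta^c$.
\end{lemma}
\begin{proof}
Suppose that $\tilde\eta\eta^{-c}=\theta^r$ with $\theta\in\cK$, an integer $c$, and a power $r\le4$ of $p$. This holds for $r=1$. We show that $\theta$ is a power of $\eta$ times a $p$-th power.

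The form $\frac{d\theta}\theta\wedge\frac{d\eta}\eta$ vanishes along $\fc$, since $\theta=\eta=1$ there. Its poles on $Z$ are simple, and lie among the zeros and poles of $t_1,t_2,u,\tilde u$. If the form were nonzero, intersecting its divisor with $\ff$ would give
$$mb\le K_Z\cdot\ff+2(b+b'+\deg_1\tilde u)\le2bb'+mb/12<mb.$$
Hence $d\theta/\theta=\vartheta\,d\eta/\eta$ for some $\vartheta\in\cK$. Since $m=1$ in $\K$, we have $\vartheta=\partial_1\theta/\theta$.

Put $\gamma=t_2/t_1^c$. Then $\theta^r=\gamma^mu^c/\tilde u$. By Lemma \ref{flat} we get $\gamma^m\in\cK_r$, hence $\gamma\in\cK_r$, and $\vartheta^r=\partial_r\gamma/\gamma$. Over $\K(t_1^r)$, the pole divisor of $\partial_r\gamma/\gamma$ is at most the different of $\cK_r/B(t_1^r)$ plus the reduced support of the divisor of $\gamma$. So $r\deg_2\vartheta\le2(b-1)r\nu+2\nu$, and therefore
$$\deg_2(\vartheta^p-\vartheta)\le2pb\nu\le2b\kappa/25.$$
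Let $w$ be a zero of $u$ in $\cK/\K(t_1)$ that is unramified over $B(t_1)$. Then $u$ is a local parameter at $w$, and $du,dt_1$ form a basis of the regular differentials there. Comparing the coefficients of $du/u$ in $d\theta/\theta=\vartheta\,d\eta/\eta$ shows that $\vartheta$ takes the value $-w(\theta)\in\mathbb F_p$ at $w$. By Lemma \ref{diff}, these places have total degree at least $b\kappa-4b\nu>2b\kappa/25$. Thus $\vartheta^p=\vartheta$. Reading $\vartheta$ as an integer, we get $d(\theta\eta^{-\vartheta})=0$, so $\theta\eta^{-\vartheta}$ is a $p$-th power.

By induction, $\tilde\eta\eta^{-c}$ is an $r$-th power for some integer $c$ and some power $r\ge5$ of $p$. We may take $|c|\le r/2$. Then $\tilde\eta\eta^{-c}-1$ vanishes to order at least $r$ at $\fc$, while its degree over $B$ is at most
$$mb'+\deg_1\tilde u+|c|mb\le\Big(2+\frac1{24}+\frac r2\Big)mb<rmb.$$
So it is zero.
\end{proof}

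\begin{proposition}\label{stable}
The field $C_0=B(z'/z)$ has degree $b$ over $B$ and contains $\iota B$, and $\delta(C_0/B)\le4b\kappa/m$. The field $F$ is stable under $C_m$.
\end{proposition}
\begin{proof}
Take $c$ as in Lemma \ref{eta} and $\gamma=t_2/t_1^c$. Then $\tilde u=u^c\gamma^m$. Lemma \ref{inter} gives $m\deg_1\gamma\le\frac m{49}\deg_1\gamma$, so $\gamma$ is algebraic over $B$. Hence so are $\tilde u$ and $\tilde B$. As $\cK=B(\gamma)(t_1)$, the field $B(\gamma)$ has degree $b$ over $B$ and contains $\tilde B$. We identify it with its reduction at $\fc$. Then
$$\iota B\subseteq B(\gamma),\qquad[C:B(\gamma)]=m,\qquad z'=\gamma z^c,\qquad\iota u=u^c\gamma^m.$$

In $B(\gamma)$, the function $\gamma$ has degree $\deg_2t_2\le\nu$, and $\iota u$ has degree $b\kappa$. By Lemma \ref{diff}, $u$ has at least $b\kappa-4b\nu-2\nu>b\kappa/2$ simple zeros at which $\gamma$ is a unit. At each of them $\iota u$ has valuation $c$, so $|c|\le1$. The poles of $u$ in $B$ have order at least $(q^2-q)/s>1$, so $c\ne-1$. If $c=0$, then $\iota X\subseteq B(\gamma)$ and $b\ge m$, which is false. Thus $c=1$ and $C_0=B(\gamma)$. Now $\gamma^m=\iota u/u$ gives $\deg\gamma\le2b\kappa/m$, and Lemma \ref{diff} bounds the different.

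Let $\sigma\in C_m$. Its restriction to $X$ extends to an element $\hat\sigma$ of $\Gal(C/C_0)$. We have $\hat\sigma\iota=\iota\sigma$, as one checks on $B$ and on $z$. For $f\in F$ this gives $\iota\sigma f=\hat\sigma f=\sigma f$. Since $\iota$ was an arbitrary $F$-embedding of $X$, we conclude that $\sigma f\in F$.
\end{proof}

\section{The case $ka>q^n+1$: the subfield $F\cap H$}\label{sec:herm}

Put $F_0=F\cap H$. By Proposition \ref{stable}, $F/F_0$ is cyclic of some degree $\mu\mid m$, and $FH=H(w)$ with $w=z^{m/\mu}$. So $F$ and $H$ are linearly disjoint over $F_0$, and
$$\bar d:=[H:F_0]=[H(w):F]=d\mu/m\le\mu/(100q).$$
For a place $P$ of $H$, let $\bar P$ be the place of $F_0$ below it and $e_P$ its ramification index. By Kummer theory, $F=F_0(wf)$ for some $f\in H$ with $u_0:=uf^\mu\in F_0$. Hence
\begin{equation}\label{eq:cong}
v_P(u)\equiv e_P\,v_{\bar P}(u_0)\pmod\mu.
\end{equation}

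\begin{lemma}\label{fibers}
The set $O$ is a union of $N\ge2$ full fibers of $H/F_0$. The $N$ places of $F_0$ below $O$ are totally ramified in $F$.
\end{lemma}
\begin{proof}
For $P\in O$ the number $v_P(u)$ is prime to $\mu$, and so is $v_{\bar P}(u_0)$. Thus $\bar P$ is totally ramified in $F$. A place $P'\notin O$ above $\bar P$ would have $\mu\mid e_{P'}$, although $e_{P'}\le\bar d<\mu$. If $O$ were a single fiber, take $P\in O_2$ with $e_P\le\bar d/k$, and $P'\in O_1$. By \eqref{eq:cong}, $\mu$ would divide $e_{P'}+(q^2-q)e_P\le2\bar d$, which is impossible.
\end{proof}

\begin{lemma}\label{unram}
At least $0.928\,q^3$ places of $O$ are unramified in $H/F_0$.
\end{lemma}
\begin{proof}
Since $g(F)\ge2$, either $g(F_0)\ge1$ or at least three places ramify in $F/F_0$. Two places are totally ramified and $\mu$ is odd, so $2g(F)-2\ge2\mu/3-2\ge\mu/2$. As $2g(H(w))-2<\mu(q^3+q^2)$, we get $\bar d\le2(q^3+q^2)$. Hence $\sum_P(e_P-1)\le q^2+2\bar d\le4.1q^3$, and at most $0.041q^3$ places have $e_P>100$.

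Let $\Theta(T)=\prod(T-\iota w/w)$, where $\iota$ runs over the $F$-embeddings of $H(w)$ with $\iota w/w\notin\K$. Because $F$ is stable under $C_m$, the product over all $F$-embeddings is fixed by $C_m$. So $\Theta\in H[T]$. The function $w$ has degree $k$ in $H(w)$, and therefore $h_H(\Theta)\le2\bar dk/\mu\le q^2/50$.

Fix $e\ge2$ and a root $\zeta\in\K$ of $(T^e-1)/(T-1)$. Let $P\in O_2$ have $e_P=e$. By Lemma \ref{fibers}, the place of $H(w)$ above $P$ has index $e$ over $F$, and $w$ is a local parameter there. Its local minimal polynomial is Eisenstein. So for the $e$ local embeddings $\iota$, the quotients $\iota w/w$ reduce to the roots of $T^e-1$, with multiplicity. Choose such an $\iota\neq1$ for which $\iota w/w$ reduces to $\zeta$.

If $\iota w/w\ne\zeta$, then $v_P(\Theta(\zeta))>v_P(\Theta)$. This happens for at most $h_H(\Theta)$ places $P$. If $\iota w=\zeta w$, then any extension of $\iota$ to $K_n$ multiplies $z$ by a root of unity, and lies in $A$ by Lemma \ref{descent}. In this case $\iota$ induces a nontrivial automorphism of $H$ that fixes $P$. There are at most $[H(w):F(w)]\le s$ embeddings with $\iota w=\zeta w$. By (F2) and \eqref{eq:s}, they account for at most $s(q+1)\le q^2/100$ places.

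So at most $99\cdot0.03q^2\le0.03q^3$ places of $O_2$ have $2\le e_P\le100$. At least $k-0.071q^3\ge0.928q^3$ places remain.
\end{proof}

Let $\phi:\cH_q\to\mathcal Y$ be the map of curves given by $H/F_0$. Let $D\subset\cH_q\times\cH_q$ be the curve $\phi(P)=\phi(P')$. It is reduced, since $\phi$ is separable.

\begin{lemma}\label{rational}
The curve $D$ is defined over $\fqq$.
\end{lemma}
\begin{proof}
If $g(F_0)=0$ and $N=2$, then $F_0$ has a generator whose divisor in $H$ is supported on $O$. A constant multiple of it is defined over $\fqq$, and we are done. Otherwise $N>2-2g(F_0)$.

Let $\Gamma$ be a component of $D$, of degree $b_1$ over both factors, and let $\Gamma'$ be its Frobenius conjugate. As $\cH_q$ is maximal, the Frobenius endomorphism of its Jacobian is $-q$. So all endomorphisms of the Jacobian are defined over $\fqq$, and $\Gamma'$ is numerically equivalent to $\Gamma$. Since $D$ is the pullback of the diagonal of $\mathcal Y\times\mathcal Y$,
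$$\Gamma'\cdot D=\Gamma\cdot D=b_1\bar d\,(2-2g(F_0))<Nb_1\bar d.$$
For $P\in O$, the divisor $\phi^*\bar P$ is $\fqq$-rational by Lemma \ref{fibers}. Its two pullbacks to the normalization of $\Gamma$ agree, so the same is true for $\Gamma'$. If $\Gamma'\not\subseteq D$, this gives $\Gamma'\cdot D\ge Nb_1\bar d$, a contradiction.
\end{proof}

We use Ihara's bound \cite{Ih}: a curve of genus $g$ over $\fqq$ has at most
$$q^2+1+\tfrac12\Big(\sqrt{(8q^2+1)g^2+4(q^4-q^2)g}-g\Big)\le q^2+1+q\sqrt{2g^2+q^2g}$$
rational points.

\begin{proposition}\label{galois}
The extension $H/F_0$ is Galois.
\end{proposition}
\begin{proof}
Otherwise there is an $F_0$-embedding $\iota$ of $H$ such that $C_1=H\cdot\iota H$ has degree $b_1\ge2$ over $H$. By linear disjointness, $\iota$ extends to an $F$-embedding of $K_n$. Let $C_0$ be the field that Proposition \ref{stable} attaches to its restriction to $X$. In the tower $H\subseteq C_0H\subseteq C_0C_1$, the first step is a base change of $C_0/B$ and the second is a base change of $\iota H/\iota B$. Since $[C_0C_1:H]=[C_0C_1:\iota H]$, we get
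$$\delta(C_1/H)\le s\,\delta(C_0/B)+\deg\Diff(H/B)\le\frac{4dk}m+(s-1)(q+2)\le\frac{q^2}{20}.$$
In particular $g(C_1)\le0.525\,b_1q^2$.

The field $C_1$ is the function field of a component $\Gamma$ of $D$. If $P\in O$ is unramified in $H/F_0$, then every point $(P,P')$ of $D$ is smooth, and it is $\fqq$-rational by Lemma \ref{fibers}. The curve $\Gamma$ passes through such a point, so by Lemma \ref{rational} it is defined over $\fqq$. All its places above such a $P$ are rational. By Lemma \ref{unram}, their total number is at least
$$b_1(0.928q^3-q^2/20)>0.92\,b_1q^3.$$
On the other hand, since $b_1\ge2$ and $q>101$, Ihara's bound allows at most
$$q^2+1+b_1q^3\sqrt{2\cdot0.525^2+0.525/2}<0.91\,b_1q^3$$
rational places. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
By Proposition \ref{small} we may assume that $ka>q^n+1$. By Proposition \ref{galois}, $F_0=H^{\bar L}$ for some $\bar L\le\Aut(H)$. If $\bar L\le M_\ell$, then $F\supseteq H^{M_\ell}=K_n^A$, and we are done.

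Otherwise some orbit of $\bar L$ meets both $O_1$ and $O_2$. The index $e_P$ is constant on this orbit, so \eqref{eq:cong} gives $\mu\mid q^2-q+1$. This is the condition that also appears in \cite{BDMZ}, where it describes when $H(w)$ has extra automorphisms. If $3\nmid n$, then $m=\sum_{i<n}(-q)^i$ is congruent to $1$ or $1-q$ modulo $q^2-q+1$, and so is prime to it. As $\mu>1$, we must have $3\mid n$, and $F\subseteq H(w)\subseteq K_3$. By (F3) the extension $K_3/F_0$ is Galois. Hence so is $K_3/F$.
\end{proof}

\section{Genera of arbitrary subfields}

\begin{corollary}
Let $q\ge4$ and $g\ge51q^4$. Then $g$ is the genus of a subfield of $K_n$ if and only if it is the genus of a Galois subfield of $K_n$, or $3\mid n$ and it is the genus of a Galois subfield of $K_3$.
\end{corollary}
\begin{proof}
Every subfield has the form $F^{p^i}$ with $K_n/F$ separable, and $F^{p^i}$ has the same genus as $F$. Now apply Theorem \ref{main}.
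\end{proof}

In particular, if $3\nmid n$, a complete list of the genera of Galois subfields, such as that of \cite{BM2}, is complete for all subfields from genus $51q^4$ on. If $3\mid n$, the second alternative of the theorem does occur. Put
$$g^*(q)=\begin{cases}(q^5-2q^3+q^2-q+1)/4,&\text{if $q$ is odd,}\\ (q^5-3q^3+q^2)/4,&\text{if $q$ is even.}\end{cases}$$

\begin{corollary}\label{sharp}
Let $q\ge211$ and let $n\ge3$ be odd. If $K_n/F$ is separable and $g(F)>g^*(q)$, then $K_n/F$ is Galois. This is optimal: for every $q$ and every odd $n>3$ divisible by $3$, there is a subfield $F$ of genus $g^*(q)$ such that $K_n/F$ is separable and not Galois.
\end{corollary}
\begin{proof}
Since $[K_3:H]$ is odd, involutions of $K_3$ restrict to involutions of $H$, and every involution of $H$ arises in this way. By (F2) and \eqref{eq:i}, an involution $\tau$ of $K_3$ has $i(\tau)=q+1$ for odd $q$ and $i(\tau)=q^3+2$ for even $q$. The Riemann--Hurwitz formula gives $g(K_3^{\langle\tau\rangle})=g^*(q)$.

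For $q\ge211$ we have $g^*(q)\ge51q^4$. So a non-Galois $F$ of genus greater than $g^*(q)$ would equal $K_3^L$ with $|L|\ge3$. But then $g(F)\le1+(g(K_3)-1)/3<g^*(q)$, a contradiction.

The involutions of $\Aut(H)$ generate a nontrivial normal subgroup, which is transitive on $O$. So we can choose $\tau$ not preserving $O_1$. By (F3) it does not extend to $K_n$ for $n>3$. Hence $K_n/K_3^{\langle\tau\rangle}$ is not Galois.
\end{proof}

Finally, the hypothesis $q\ge4$ cannot be dropped.

\begin{proposition}
For $q=2$ and $q=3$, the fields $K_n$ have subfields $F$ with $K_n/F$ separable and not Galois, whose genus tends to infinity with $n$.
\end{proposition}
\begin{proof}
Let $n\ge5$, and let $E$ be the fixed field in $K_n$ of the commutator subgroup of $S_\ell$. It is stable under $\Aut(K_n)$. After scaling $z$, we have $E=\K(z,w)$ with $w^q-w=z^{(q^n+1)/(q-1)}$. Indeed, for $q=2$ we have $u=xy$ and can take $w=x^3$. For $q=3$, the fixed field of the quaternion group in $H$ is cyclic of degree $3$ over $\K(u)$. It is ramified only at infinity, with different of degree $6$, and it is Galois over $\K(u^2)$. So it has an equation $w^3-w=cu^2$.

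Adjoin $v$ with $v^{q-1}=z$, so that $w^q-w=v^{q^n+1}$. The translations $v\mapsto v+\beta$ with $\beta^{q^{2n}}+\beta=0$ lift to $\K(v,w)$. The lifts form a $p$-group $G$.

If $q=2$, then $G$ is not generated by two elements, so it is neither cyclic nor generalized quaternion. Hence it contains an involution with $\beta\ne0$. By (F3) this involution does not extend to $K_n$. Let $F\subset E$ be its fixed field.

If $q=3$, then $E$ is the fixed field of $\sigma:(v,w)\mapsto(-v,w)$. Let $\sigma'$ be the conjugate of $\sigma$ by an element of $G$ with $\beta\neq0$. The element $(\sigma\sigma')^3\in G$ fixes $v$, so $\sigma$ both centralizes and inverts it. Thus it is trivial, and $\langle\sigma,\sigma'\rangle$ is dihedral of order $6$. Let $F$ be the fixed field of this group. Then $E/F$ is not Galois, and hence neither is $K_n/F$.

In both cases $[E:F]=q$ and $E=F(z)$. Lemma \ref{diff} gives $g(E)\le q\,g(F)+(q-1)^2$, and $g(E)$ tends to infinity with $n$.
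\end{proof}

\end{document}
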